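\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\BAP}{\operatorname{BAP}}
\newcommand{\AP}{\operatorname{AP}}
\newcommand{\Me}{\operatorname{M}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

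\begin{document}

\title[An Elementary Proof of Decay]
{An Elementary Proof of the Decay of Almost Periodic Entropy Solutions to Degenerate Parabolic-Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Frid and Li on Besicovitch almost periodic entropy solutions of anisotropic degenerate parabolic-hyperbolic equations. The decay to the mean is obtained one frequency at a time, by applying the product rule to the Fourier coefficients of two entropies.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This note concerns the behavior for large times of bounded, almost periodic solutions of
\begin{align}
&\po_tu+\nabla\cdot\bff(u)=\nabla^2:\bfA(u),\qquad (t,x)\in\Pi:=(0,\infty)\times\R^d,\label{eq}\\
&u(0,\cdot)=u_0\in L^\infty(\R^d).\label{ic}
\end{align}
The vector $\bff$ and the symmetric $d\times d$ matrix $\bfA$ are smooth functions on $\R$, and $\nabla^2:\bfA(u)$ stands for $\sum_{i,j}\po^2_{x_ix_j}\bfA_{ij}(u)$. We put $a=\bff'$ and $A=\bfA'$, and suppose that $A$ is non-negative, with smooth square root $(\sigma_{ik})$.

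Let $\I_R=[-R/2,R/2]^d$ and
$$
N_1(g)=\limsup_{R\to\infty}R^{-d}\int_{\I_R}|g|\,dx .
$$
The Besicovitch space $\BAP(\R^d)$ consists of the limits in the semi-norm $N_1$ of trigonometric polynomials $\sum_\kappa \alpha_\kappa e^{i\kappa\cdot x}$. The uniform limits form the Bohr space $\AP(\R^d)$.

We work with the notion of solution of Chen and Perthame \cite{CP}, in the local form used in \cite{FL}. It is convenient to label an entropy by its derivative. For a continuous function $\psi$ on $\R$, set
$$
\eta^\psi(v)=\int_0^v\psi,\qquad \bfq^\psi(v)=\int_0^v\psi a,\qquad \bfr^\psi(v)=\int_0^v\psi A,\qquad \beta_{ik}^\psi(v)=\int_0^v\psi\sigma_{ik}.
$$

\begin{definition}\label{D:1}
A function $u\in L^\infty(\Pi)$ is an entropy solution of \eqref{eq}-\eqref{ic} if it has the following properties.
\begin{enumerate}
\item[(i)] (Regularity) $G_k(u):=\sum_i\po_{x_i}\beta^1_{ik}(u)\in L^2_\loc(\Pi)$ for $k=1,\dots,d$.
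\item[(ii)] (Chain Rule) $\sum_i\po_{x_i}\beta^\psi_{ik}(u)=\psi(u)G_k(u)$ for all $k$ and all $\psi\in C(\R)$.
\item[(iii)] (Entropy Inequality) For every non-decreasing $\psi\in C^1(\R)$,
\begin{equation}\label{ent}
\po_t\eta^\psi(u)+\nabla\cdot\bfq^\psi(u)-\nabla^2:\bfr^\psi(u)\le-\psi'(u)\sum_kG_k(u)^2\quad\text{in }\mathcal D'(\Pi).
\end{equation}
\item[(iv)] (Initial Condition) $u(t):=u(t,\cdot)\to u_0$ in $L^1_\loc(\R^d)$ as $t\to0+$.
\end{enumerate}
\end{definition}

Each $g\in\BAP(\R^d)$ has a mean value and Fourier coefficients,
$$
\Me(g)=\lim_{R\to\infty}R^{-d}\int_{\I_R}g\,dx,\qquad \hat g(\kappa)=\Me(ge^{-i\kappa\cdot x}),
$$
and we write $\Gr(g)$ for the additive group generated by $\{\kappa:\hat g(\kappa)\ne0\}$. We take for granted the following textbook facts (see \cite{B,Pa}). The space $\BAP\cap L^\infty$ is an algebra, stable under translations and under composition with continuous functions, and Parseval's identity $\Me(|g|^2)=\sum_\kappa|\hat g(\kappa)|^2$ holds in it. By Bohr's theorem, a bounded continuous $g$ lies in $\AP(\R^d)$ if and only if the set $\{h:\|g(\cdot+h)-g\|_\infty\le\ve\}$ is relatively dense for every $\ve>0$.

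Our purpose is to give a simple proof of the following result.

\begin{theorem}[Frid and Li \cite{FL}]\label{T:1}
Problem \eqref{eq}-\eqref{ic} has exactly one entropy solution $u$ for each $u_0\in L^\infty(\R^d)$. When $u_0\in\BAP(\R^d)\cap L^\infty(\R^d)$,
\begin{equation}\label{cont}
u\in C([0,\infty);\BAP(\R^d))\cap L^\infty(\Pi).
\end{equation}
If, in addition, for every $\delta>0$,
\begin{equation}\label{nd}
\omega_\delta(\ell):=\sup_{|\tau|+|\kappa|\ge\delta}\int_{|\xi|\le\|u_0\|_\infty}\frac{\ell\,d\xi}{\ell+|\tau+a(\xi)\cdot\kappa|^2+(\kappa^\top A(\xi)\kappa)^2}\longrightarrow0
\end{equation}
as $\ell\to0+$, then
\begin{equation}\label{decay}
\lim_{t\to\infty}\Me(|u(t)-\Me(u_0)|)=0.
\end{equation}
\end{theorem}

\begin{remark}\label{R:1}
Put $L=\|u_0\|_\infty$, $J=[-L,L]$, and
$$
p_\kappa(\xi)=i\,a(\xi)\cdot\kappa+\kappa^\top A(\xi)\kappa,\qquad
Z_\kappa=\{(\xi,\zeta)\in J^2:\ p_\kappa(\xi)+\overline{p_\kappa(\zeta)}=0\}.
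$$
All we need from \eqref{nd} is that \emph{$Z_\kappa$ has Lebesgue measure zero for $\kappa\ne0$}. To see this, fix $\zeta$ and let $\tau=-a(\zeta)\cdot\kappa$. If $(\xi,\zeta)\in Z_\kappa$, then $\tau+a(\xi)\cdot\kappa=0$ and, as $A\ge0$, also $\kappa^\top A(\xi)\kappa=0$. The integrand in \eqref{nd} is equal to $1$ at such $\xi$. Hence they form a set of measure at most $\omega_{|\kappa|}(\ell)$ for every $\ell>0$, that is, a null set, and Fubini's theorem applies.
\end{remark}

The well-posedness theory for \eqref{eq} grew out of the work of Vol'pert and Hudjaev \cite{VH}, Kruzhkov \cite{Kr} and Carrillo \cite{Ca}. The anisotropic case is due to Chen and Perthame \cite{CP} and to Bendahmane and Karlsen \cite{BK}. For conservation laws, decay of periodic solutions was proved by Chen and Frid \cite{CF}, and under weaker hypotheses by Debussche and Vovelle \cite{DV}, Panov \cite{Pv1} and Dafermos \cite{Da}. Almost periodic data were treated by Frid \cite{Fr} and Panov \cite{Pv2}.

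For equation \eqref{eq} we know of two approaches to the decay. In the periodic case, Chen and Perthame \cite{CP2} extract a limit from the time translates of $u$, show that its kinetic function solves a linear equation, and take the Fourier transform in time and space. Frid \cite{Fr2} dealt with almost periodic data for a special class of diffusion matrices. Frid and Li \cite{FL} obtained Theorem~\ref{T:1} by carrying the method of \cite{CP2} to the Bohr compactification of $\R^d$, which requires a second theory of entropy solutions on that group. The other approach is that of Panov \cite{Pv3}, and rests on rescaling, measure-valued limits and H-measures. It gives decay of periodic and almost periodic solutions under an optimal condition, weaker than \eqref{nd}, and allows rough coefficients.

The proof below uses none of these constructions. It stays on $\R^d$ and works with the given solution, and no subsequence is ever extracted. Fix a frequency $\kappa\ne0$. To a kernel $H(\xi,\zeta)$ we attach a quantity $Q_H(t)$, quadratic in the $\kappa$-th Fourier coefficients of the entropies, such that
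$$
Q_1(t)=|\widehat{u(t)}(\kappa)|^2,\qquad |Q_H(t)|\le\|H\|_{L^1(J^2)}.
$$
If $H$ is a polynomial multiple of $p_\kappa(\xi)+\overline{p_\kappa(\zeta)}$, the entropy inequality and the product rule show that $\int_0^TQ_H\,dt$ stays bounded. Such multiples approximate $1$ in $L^1(J^2)$ when $Z_\kappa$ is null. So each non-zero mode of $u$ vanishes in time average. This is enough, because the energy is monotone and is essentially carried by finitely many modes.

Several ingredients are borrowed. The weighted estimate and the truncation argument in Section~\ref{S:2} are standard and appear in \cite{FL}. Stability in $N_1$ is an idea of Panov \cite{Pv2}, and mollifying in $x$ to gain continuity in $t$ goes back to \cite{Kr}. Lemma~\ref{L:bal} is one Fourier mode of the kinetic formulation of \cite{LPT,CP}, written in terms of entropies. The reduction to finitely many modes is used in \cite{Pv1,FL}, where it is derived from compactness of the orbit. What we believe to be new is Proposition~\ref{P:key} and its use in place of the limiting arguments. It is akin to Wiener's lemma on the mean square of the Fourier transform of a measure, and to the interaction identities used for regularity in \cite{GP}. The regularized division that ends its proof is familiar from velocity averaging and from \cite{CP2}.

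Section~\ref{S:2} contains the well-posedness and \eqref{cont}. In Section~\ref{S:3} we study a single frequency, and in Section~\ref{S:4} we finish the proof of Theorem~\ref{T:1}. Section~\ref{S:5}, which is not needed for that proof, shows that the same lemmas also give Panov's optimal result when the coefficients are smooth.

\section{Stability, well-posedness and \eqref{cont}}\label{S:2}

We quote two results about \eqref{eq}, from which \cite{FL} also starts. Neither involves almost periodicity or large times.

\begin{enumerate}
\item[(A)] (Kato inequality \cite{CP,BK}; see also \cite[Section 3]{Pv4}.) Any two entropy solutions $u,v$ satisfy, in $\mathcal D'(\Pi)$,
$$
\po_t|u-v|+\nabla\cdot\bigl[\sgn(u-v)(\bff(u)-\bff(v))\bigr]\le\nabla^2:\bigl[\sgn(u-v)(\bfA(u)-\bfA(v))\bigr].
$$
\item[(B)] (Integrable data \cite[Theorem 1.2]{CP}.) If $u_0\in L^1\cap L^\infty(\R^d)$, there is an entropy solution $u\in C([0,\infty);L^1(\R^d))$ with $|u|\le\|u_0\|_\infty$.
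\end{enumerate}

One family of weights will serve throughout. Let $\rho$ be the multiple of $e^{-\sqrt{1+|x|^2}}$ with integral $1$, and let $\rho_R(x)=R^{-d}\rho(x/R)$ for $R\ge1$. Then
\begin{equation}\label{w1}
|\nabla\rho_R|+|\nabla^2\rho_R|\le C\rho_R/R .
\end{equation}
By a cut-off, non-negative test functions which decay exponentially in $x$, together with their derivatives, may be used in (A). They may also be used in \eqref{ent} once its right-hand side is replaced by $0$.

Since $C^{-1}\mathbf 1_{\I_1}\le\rho\le C\sum_{n\ge1}e^{-n/2}\mathbf 1_{\I_n}$, there is $C_d$, depending only on $d$, with
\begin{equation}\label{w2}
C_d^{-1}N_1(g)\le\limsup_{R\to\infty}\int|g|\rho_R\,dx\le C_dN_1(g),\qquad g\in L^\infty(\R^d).
\end{equation}
Moreover,
\begin{equation}\label{w3}
\Me(g)=\lim_{R\to\infty}\int g\rho_R\,dx,\qquad g\in\BAP\cap L^\infty .
\end{equation}
Indeed, this holds for trigonometric polynomials by the Riemann--Lebesgue lemma, and it extends by \eqref{w2}.

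\begin{proposition}[Weighted stability]\label{P:stab}
Let $u,v$ be entropy solutions with data $u_0,v_0$. For $R\ge1$ and a.e.\ $t>0$,
\begin{equation}\label{stab}
\int|u(t)-v(t)|\rho_R\,dx\le e^{Ct/R}\int|u_0-v_0|\rho_R\,dx,
\end{equation}
where $C$ depends only on $d$, $\bff$, $\bfA$ and a bound for $|u|$ and $|v|$.
\end{proposition}

\begin{proof}
Call the left-hand side $y(t)$. The two brackets in (A) are bounded by $C|u-v|$. Testing (A) with $\theta(t)\rho_R(x)$, where $0\le\theta\in C_c^\infty(0,\infty)$, and using \eqref{w1}, we get $y'\le Cy/R$ in the sense of distributions. Together with (iv), this gives \eqref{stab}.
\end{proof}

\begin{lemma}[Existence and uniqueness]\label{L:ex}
For $u_0\in L^\infty(\R^d)$ there is a unique entropy solution. It belongs to $C([0,\infty);L^1_\loc(\R^d))$ and satisfies $|u|\le\|u_0\|_\infty$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{stab}. Let $u_n$ be given by (B) for the data $u_0\mathbf 1_{\I_n}$. By \eqref{stab}, $u_n$ converges in $C([0,T];L^1(\rho\,dx))$ for every $T$. The limit $u$ satisfies (iv) and $|u|\le\|u_0\|_\infty$.

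Inequality \eqref{ent} with $\psi(\xi)=\xi$ bounds $G_k(u_n)$ in $L^2_\loc(\Pi)$. As $G_k(u_n)\to G_k(u)$ in $\mathcal D'(\Pi)$, we obtain (i), and the convergence is weak in $L^2_\loc$. For continuous $\psi$, the functions $\psi(u_n)$ tend to $\psi(u)$ boundedly and locally in measure, so $\psi(u_n)G_k(u_n)\rightharpoonup\psi(u)G_k(u)$ in $L^2_\loc$. This gives (ii). Applied with $\sqrt{\psi'}$ in place of $\psi$, it gives (iii), by weak lower semicontinuity of the $L^2$ norm.
\end{proof}

From now on we use the representative which is continuous in time, so that \eqref{stab} holds for all $t$. Letting $R\to\infty$ and using \eqref{w2}, we find, with $C_0=C_d^2$,
\begin{equation}\label{mean}
N_1(u(t)-v(t))\le C_0N_1(u_0-v_0)\qquad\text{for all }t\ge0 .
\end{equation}

\begin{lemma}[Almost periodicity]\label{L:ap}
If $u_0\in\BAP\cap L^\infty$, then \eqref{cont} holds.
\end{lemma}

\begin{proof}
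Since $C_0$ depends only on $d$, \eqref{mean} allows us to assume that $u_0$ is a real trigonometric polynomial. Fix $T>0$. Applying \eqref{stab} with $R=1$ to two translates of $u$, we get, for $t\le T$ and $h\in\R^d$,
\begin{equation}\label{step}
\sup_{y\in\R^d}\int_{y+\I_1}|u(t,x+h)-u(t,x)|\,dx\le C_T\|u_0(\cdot+h)-u_0\|_\infty .
\end{equation}
Let $u^\delta(t)=u(t)*j_\delta$, where $j_\delta$ is a standard mollifier supported in $\{|x|\le\delta\}$, $\delta\le1/2$. Then \eqref{step} yields both
\begin{gather*}
\|u^\delta(t,\cdot+h)-u^\delta(t)\|_\infty\le C_T\|j_\delta\|_\infty\|u_0(\cdot+h)-u_0\|_\infty,\\
N_1(u^\delta(t)-u(t))\le\sup_y\int_{y+\I_1}|u^\delta(t)-u(t)|\,dx\le C_T\|\nabla u_0\|_\infty\,\delta .
\end{gather*}
By the first line and Bohr's theorem, $u^\delta(t)\in\AP(\R^d)$. Taking $\psi=\pm1$ in \eqref{ent} shows that \eqref{eq} holds in $\mathcal D'(\Pi)$. Hence $\po_tu^\delta$ is bounded, and $u^\delta\in C([0,T];\AP(\R^d))$. By the second line, $u^\delta(t)\to u(t)$ in $N_1$, uniformly on $[0,T]$.
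\end{proof}

\section{The analysis of one frequency}\label{S:3}

In the rest of the paper $u_0\in\BAP\cap L^\infty$ and $\bar u=\Me(u_0)$. Recall that $u$ takes its values in $J$. In this section we fix $\kappa\in\R^d$ and write $p=p_\kappa$. For continuous $\psi:\R\to\C$ define
$$
E_\psi(t)=\Me\bigl(\eta^\psi(u(t))\bigr),\qquad c_\psi(t)=\Me\bigl(\eta^\psi(u(t))e^{-i\kappa\cdot x}\bigr).
$$
These functions are bounded on $[0,\infty)$, and they are continuous by Lemma~\ref{L:ap}. Note that $c_1(t)=\widehat{u(t)}(\kappa)$.

\begin{lemma}\label{L:bal}
Let $\psi\in C^1(\R)$ be real. Then
$$
b_\psi(t):=c_\psi(t)+\int_0^tc_{p\psi}(s)\,ds
$$
has finite total variation on $[0,\infty)$. If $\psi$ is non-decreasing, then $E_\psi$ is non-increasing. In particular, $\Me(u(t))=\bar u$ for all $t$, and $\Me(u(t)^2)$ is non-increasing.
\end{lemma}

\begin{proof}
As $\psi$ is a difference of two non-decreasing $C^1$ functions, we may suppose it non-decreasing. Let $z\in\C$ with $|z|\le1$, and let $0\le\theta\in C_c^\infty(0,\infty)$. Test \eqref{ent}, with right-hand side $0$, against the non-negative function
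$$
\theta(t)\bigl(1+\Re(ze^{-i\kappa\cdot x})\bigr)\rho_R(x).
$$
By \eqref{w1}, the terms in which $\rho_R$ is differentiated are $O(1/R)$. For the others, observe that
$$
\bigl(\bfq^\psi(u)\cdot\nabla+\bfr^\psi(u):\nabla^2\bigr)e^{-i\kappa\cdot x}=-\eta^{p\psi}(u)\,e^{-i\kappa\cdot x}.
$$
Letting $R\to\infty$, we obtain from \eqref{w3} and dominated convergence
$$
\int_0^\infty\Bigl[\theta'\,\bigl(E_\psi+\Re(zc_\psi)\bigr)-\theta\,\Re(zc_{p\psi})\Bigr]dt\ge0 .
$$
Thus the continuous function $E_\psi+\Re(zb_\psi)$ is non-increasing. Since $z$ is arbitrary in the unit disc,
$$
|b_\psi(t)-b_\psi(s)|\le E_\psi(s)-E_\psi(t),\qquad 0\le s\le t .
$$
As $E_\psi$ is bounded, the first two assertions follow. For the last ones take $\psi=\pm1$ and $\psi(\xi)=2\xi$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}[Time averages]\label{P:key}
For all continuous $\psi$ and $\varphi$,
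\begin{equation}\label{key}
\limsup_{T\to\infty}\Bigl|\frac1T\int_0^Tc_\psi\,\overline{c_\varphi}\,dt\Bigr|\le\iint_{Z_\kappa}|\psi(\xi)\varphi(\zeta)|\,d\xi\,d\zeta .
\end{equation}
\end{proposition}

\begin{proof}
Given a finite sum $H(\xi,\zeta)=\sum_j\psi_j(\xi)\overline{\varphi_j(\zeta)}$ with continuous factors, put $Q_H=\sum_jc_{\psi_j}\overline{c_{\varphi_j}}$. By \eqref{w3},
$$
Q_H(t)=\lim_{R\to\infty}\iint\Bigl(\int_0^{u(t,x)}\!\!\int_0^{u(t,y)}H(\xi,\zeta)\,d\zeta\,d\xi\Bigr)e^{-i\kappa\cdot(x-y)}\rho_R(x)\rho_R(y)\,dx\,dy .
$$
So $Q_H$ depends only on $H$, is linear in $H$, and satisfies
\begin{equation}\label{QL1}
|Q_H(t)|\le\|H\|_{L^1(J^2)} .
\end{equation}

Let $D(\xi,\zeta)=p(\xi)+\overline{p(\zeta)}$, and consider a monomial $P=\alpha(\xi)\gamma(\zeta)$, where $\alpha(\xi)=\xi^m$ and $\gamma(\zeta)=\zeta^n$. Then $Q_{DP}=c_{p\alpha}\overline{c_\gamma}+c_\alpha\overline{c_{p\gamma}}$. By Lemma~\ref{L:bal}, $c_\alpha$ is continuous and locally of bounded variation, with $c_{p\alpha}\,dt=db_\alpha-dc_\alpha$, and likewise for $c_\gamma$. The product rule therefore gives
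$$
\int_0^TQ_{DP}\,dt=\int_0^T\overline{c_\gamma}\,db_\alpha+\int_0^Tc_\alpha\,d\overline{b_\gamma}-\Bigl[c_\alpha\overline{c_\gamma}\Bigr]_0^T .
$$
The right-hand side is bounded independently of $T$, because $c_\alpha,c_\gamma$ are bounded and $b_\alpha,b_\gamma$ have finite total variation. By linearity, $\frac1T\int_0^TQ_{DP}\,dt\to0$ for every polynomial $P$ with complex coefficients.

Now take $H=\psi(\xi)\overline{\varphi(\zeta)}$. Writing $Q_H=Q_{H-DP}+Q_{DP}$ and using \eqref{QL1}, we find
$$
\limsup_{T\to\infty}\Bigl|\frac1T\int_0^TQ_H\,dt\Bigr|\le\|H-DP\|_{L^1(J^2)} .
$$
By the Weierstrass approximation theorem, this inequality holds for all $P\in C(J^2)$. For $P=H\overline D/(\ell+|D|^2)$, $\ell>0$, its right-hand side is
$$
\iint_{J^2}\frac{\ell\,|H|}{\ell+|D|^2}\,d\xi\,d\zeta ,
$$
which tends to $\iint_{Z_\kappa}|H|$ as $\ell\to0+$.
\end{proof}

\section{Proof of the decay to the mean}\label{S:4}

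To add up the frequencies we need to know that finitely many of them suffice, uniformly in time. Only the case $g(\xi)=\xi$ of the next lemma is used for Theorem~\ref{T:1}.

\begin{lemma}\label{L:tail}
Let $g:\R\to\R$ be Lipschitz and let $\ve>0$. There is a finite set $F\subset\Gr(u_0)$ such that
$$
\sum_{\kappa\notin F}|\widehat{g(u(t))}(\kappa)|^2\le\ve\qquad\text{for all }t\ge0 .
$$
\end{lemma}

\begin{proof}
For $w\in\BAP\cap L^\infty$, Parseval's identity gives
$$
V_w(h):=\tfrac12\Me\bigl(|w(\cdot+h)-w|^2\bigr)=\sum_\kappa|\hat w(\kappa)|^2\bigl(1-\cos(\kappa\cdot h)\bigr),
$$
and the series converges uniformly in $h$. Take $w=g(u(t))$. Since $|u|\le L$, \eqref{mean} and the Cauchy--Schwarz inequality give
$$
V_w(h)\le L\operatorname{Lip}(g)^2N_1\bigl(u(t,\cdot+h)-u(t)\bigr)\le C\,V_{u_0}(h)^{1/2},
$$
with $C$ independent of $t$ and $h$. Let $K\ge0$ be an even trigonometric polynomial with $\Me(K)=1$, so that $-1\le\hat K\le1$. Multiply by $K(h)$, take the mean in $h$, and use Cauchy--Schwarz again:
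\begin{equation}\label{fej}
\sum_\kappa|\hat w(\kappa)|^2\bigl(1-\hat K(\kappa)\bigr)\le C\Bigl(\sum_\kappa|\hat u_0(\kappa)|^2\bigl(1-\hat K(\kappa)\bigr)\Bigr)^{1/2}.
\end{equation}
The left-hand side is at least $\sum_{\kappa\notin F}|\hat w(\kappa)|^2$, where $F=\{\hat K\ne0\}$ is finite.

A Bochner--Fej\'er kernel makes the right-hand side small. Given $\delta>0$, choose a finite $S\subset\Gr(u_0)$ with $\sum_{\kappa\notin S}|\hat u_0(\kappa)|^2\le\delta$. The group generated by $S$ is finitely generated and torsion-free, so it has a $\Z$-basis $\lambda_1,\dots,\lambda_m$. Let $K$ be the product of Fej\'er kernels
$$
K(h)=\prod_{l=1}^m\ \sum_{|n|<N}\Bigl(1-\frac{|n|}N\Bigr)e^{in\lambda_l\cdot h}\ \ge0 .
$$
Then $F\subset\Gr(u_0)$ and $\hat K(\sum_ln_l\lambda_l)=\prod_l(1-|n_l|/N)_+$. Hence $\Me(K)=1$, and $\hat K\to1$ on $S$ as $N\to\infty$. For large $N$ the right-hand side of \eqref{fej} is at most $C(3\delta)^{1/2}$, which is below $\ve$ if $\delta$ is small.
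\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
In view of Lemmas~\ref{L:ex} and~\ref{L:ap}, only \eqref{decay} is left. By Lemma~\ref{L:bal} and Parseval's identity,
$$
X(t):=\Me(|u(t)-\bar u|^2)=\Me(u(t)^2)-\bar u^2=\sum_{\kappa\ne0}|\widehat{u(t)}(\kappa)|^2,
$$
and $X$ is non-increasing. Given $\ve>0$, take $F$ from Lemma~\ref{L:tail} with $g(\xi)=\xi$. Then
$$
X(T)\le\frac1T\int_0^TX(t)\,dt\le\ve+\sum_{\kappa\in F\setminus\{0\}}\frac1T\int_0^T|\widehat{u(t)}(\kappa)|^2\,dt .
$$
By Remark~\ref{R:1} and Proposition~\ref{P:key} with $\psi=\varphi=1$, each term of this finite sum tends to $0$ as $T\to\infty$. Hence $X(T)\to0$, and $\Me(|u(T)-\bar u|)\le X(T)^{1/2}\to0$.
\end{proof}

\section{The optimal condition}\label{S:5}

Other choices of $\psi$ and $\varphi$ in \eqref{key} localize the hypothesis at the mean value. We thus recover, for smooth coefficients, the result of \cite{Pv3}. The limit measure $\nu$ below, and the idea of comparing the two sides of $\bar u$, come from Panov's work.

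\begin{theorem}[Panov \cite{Pv3}]\label{T:2}
Suppose that there is no $\kappa\in\Gr(u_0)\setminus\{0\}$ for which $a\cdot\kappa$ is constant and $\kappa^\top A\kappa=0$ in a neighborhood of $\bar u$. Then \eqref{decay} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:bal}, $\Me(g(u(t)))$ has a limit as $t\to\infty$ for convex $g\in C^2$. By linearity and density, the same is true for all continuous $g$. The limit is $\int g\,d\nu$ for a probability measure $\nu$ on $J$ with barycenter $\bar u$. We must show that $\nu$ is a Dirac mass.

For real Lipschitz functions $g_1,g_2$ and $\kappa\in\Gr(u_0)$, define
$$
B_\kappa(g_1,g_2)=\lim_T\frac1T\int_0^T\widehat{g_1(u(t))}(\kappa)\,\overline{\widehat{g_2(u(t))}(\kappa)}\,dt,
$$
the limit being taken along a fixed free ultrafilter on $\N$. By Parseval's identity and Cauchy--Schwarz, $\sum_\kappa|B_\kappa(g_1,g_2)|\le\|g_1\|_{L^2(\nu)}\|g_2\|_{L^2(\nu)}$. Since Lemma~\ref{L:tail} allows us to exchange the sum and the limit, we also have
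\begin{equation}\label{B}
\sum_{\kappa\ne0}B_\kappa(g_1,g_2)=\int g_1g_2\,d\nu-\int g_1\,d\nu\int g_2\,d\nu .
\end{equation}
So $(B_\kappa)_\kappa$ extends to a continuous bilinear map $L^2(\nu)\times L^2(\nu)\to\ell^1$, and \eqref{B} persists.

Take $g_1=\mathbf 1_{(\bar u,\infty)}$ and $g_2=\mathbf 1_{(-\infty,\bar u)}$, and fix $\kappa\in\Gr(u_0)\setminus\{0\}$ and $\delta>0$. The function $p_\kappa(\xi)+\overline{p_\kappa(\zeta)}$ cannot vanish identically on $(\bar u,\bar u+\delta)\times(\bar u-\delta,\bar u)$, for otherwise $p_\kappa$ would be a purely imaginary constant near $\bar u$. Hence it has no zeros on some open subrectangle $U_1\times U_2$. Choose monotone $C^1$ functions $g_1^\delta$, rising from $0$ to $1$ within $U_1$, and $g_2^\delta$, falling from $1$ to $0$ within $U_2$. Constants do not affect the $\kappa$-th Fourier coefficient, so \eqref{key}, applied to the derivatives of these functions, gives $B_\kappa(g_1^\delta,g_2^\delta)=0$. As $\delta\to0$ we have $g_j^\delta\to g_j$ boundedly and at every point, so $B_\kappa(g_1,g_2)=0$.

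Since $g_1g_2=0$, identity \eqref{B} now reads $\nu((\bar u,\infty))\,\nu((-\infty,\bar u))=0$. The barycenter of $\nu$ being $\bar u$, it follows that $\nu$ is the Dirac mass at $\bar u$. The choice $g(\xi)=|\xi-\bar u|$ gives \eqref{decay}.
\end{proof}

\end{document}
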